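\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\SHom}{\mathcal H\mathit{om}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
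\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\title{Auslander-Reiten sequences on singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Auslander-Reiten translate, residue complex, proper scheme, quasi-coherent sheaf, Betti numbers}
\subjclass[2020]{14F06, 16G70}

\begin{abstract}
Let $X$ be any proper scheme over a field. The first term $\tau\cC$ of the Auslander-Reiten sequence ending in an indecomposable non-projective coherent sheaf $\cC$ is the kernel of an explicit morphism
\[
\bigoplus_x\cE(x)^{\beta_1(x)}\oplus\bigoplus_y\cE(y)^{\beta_0(y)}
\lto\bigoplus_x\cE(x)^{\beta_0(x)}.
\]
Here $x$ runs through the closed points, $y$ through the generic points of curves, the $\cE(p)$ are the indecomposable injective sheaves, and the $\beta_i(p)$ are the Betti numbers of $\cC_p$. Consequences include a converse to J\o rgensen's formula for $\tau\cC$ and a classification of the Auslander-Reiten sequences of coherent sheaves on $X$. The computation extends to schemes of finite type over a field, to proper schemes over a noetherian ring and, up to an injective summand, to all quasi-compact quasi-separated schemes.
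\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The purpose of this note is to compute the Auslander-Reiten sequences
\begin{equation}\label{equ:AR}
0\to\tau\cC\lto\cB\lto\cC\to0
\end{equation}
in the category $\QCoh(X)$ of quasi-coherent sheaves, with no restriction on the singularities of $X$ or of $\cC$. J\o rgensen \cite[thm.\ 3.2]{Jor} proved that
\begin{equation}\label{equ:Jor}
\tau\cC\cong\Sigma^{d-1}(\cC\otimes\omega)
\end{equation}
when $\cC$ is an indecomposable coherent sheaf on a smooth projective scheme of dimension $d\geq1$ over a field. Here $\omega$ is the dualizing sheaf and $\Sigma$ is the cokernel of an injective envelope. His proof also covers perfect sheaves on projective Gorenstein schemes.

Now let $X$ be any proper scheme over a field, and let $\cC$ be indecomposable, coherent and not projective. Theorem \ref{thm:main} says that the minimal injective resolution of $\tau\cC$ begins
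\begin{equation}\label{equ:main}
0\to\tau\cC\lto
\bigoplus_x\cE(x)^{\beta_1(x)}\oplus\bigoplus_y\cE(y)^{\beta_0(y)}
\stackrel{\partial}{\lto}\bigoplus_x\cE(x)^{\beta_0(x)},
\end{equation}
where $x$ runs through the closed points and $y$ through the generic points of the curves in $X$. The sheaf $\cE(p)$ is the indecomposable injective at $p$, and $\beta_i(p)$ is the $i$'th Betti number of $\cC_p$. The morphism $\partial$ is made from the minimal free presentations of the stalks and the last differential of the residue complex. The middle term $\cB$ is an explicit pullback of $\partial$.

Three further results follow from \eqref{equ:main}. In each, the conditions are imposed at all closed points $x$ of $\Supp\cC$.
\begin{itemize}
\item If $\depth\cO_x\geq1$, then \eqref{equ:Jor} holds if and only if $\cC$ is perfect and the $\cO_x$ are Cohen-Macaulay of dimension $d$. Otherwise $\tau\cC$ is not $\Sigma^{d-1}$ of any coherent sheaf (theorem \ref{thm:range}).
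\item The category of coherent sheaves has an Auslander-Reiten sequence ending in $\cC$ if and only if $\dim\cO_x\leq1$ and the second syzygy of $\cC_x$ has finite length (theorem \ref{thm:coherent}). The case of smooth curves is known from \cite{RVdB}.
\item If $\depth\cO_x\geq2$, then $\cB$ is indecomposable (theorem \ref{thm:middle}). This applies to all the sequences of \cite{Jor} on smooth varieties of dimension at least two. In depth one, there is no bound on the number of summands of $\cB$.
\end{itemize}

Theorem \ref{thm:main} is proved for proper schemes over noetherian rings, and for all schemes of finite type over a field or over $\mathbb Z$, with a suitable substitute for the residue complex. On an arbitrary quasi-compact quasi-separated scheme, theorem \ref{thm:qcqs} computes $\tau\cC$, but only up to an injective summand.

The existence of \eqref{equ:AR} is known in this generality by Krause \cite{KrFlat}, and \v Saroch \cite{Sar} showed that its last term must be finitely presented. So the results above cover every Auslander-Reiten sequence on the schemes in question. The closest work on the first term is \cite{KrAR} and \cite{MT}. Krause \cite{KrAR} defines translates in the stable category modulo injectives. In section 4 of that paper he constructs one by Grothendieck duality for noetherian schemes over a field, and recovers \eqref{equ:Jor} in the non-singular case. Martsinkovsky and Torrecillas \cite{MT} obtain translates in Grothendieck categories over a field from copresentations of $\Hom(\cC,-)$ by exact functors. They get Auslander-Reiten sequences after splitting off injective summands, and apply this to comodules. What theorem \ref{thm:main} adds is the sheaf $\tau\cC$ itself, with no summand to be removed, and the first two terms of its minimal injective resolution. The three consequences depend on this precision.

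The constructions are modelled on Auslander's dual of the transpose \cite{Aus}. The idea of tensoring a projective resolution with a dualizing object comes from the affine theory in \cite{IK} and \cite{KL}.

\section{Auslander-Reiten sequences and presentations}

Let $\cC$ be an object of an abelian category with injective envelopes. Suppose that $\Gamma=\End(\cC)$ is local with radical $J$. Let $I$ be the injective envelope of the right $\Gamma$-module $\Gamma/J$, and set
\[
F=\Hom_\Gamma(\Hom(\cC,-),I).
\]
A morphism $\partial:\cT_1\to\cT_0$ of injective objects \emph{presents} $F$ if there is an exact sequence of functors
\[
\Hom(-,\cT_1)\stackrel{\partial_*}{\lto}\Hom(-,\cT_0)\lto F\to0.
\]
The next proposition is a variant of \cite[prop.\ 1.1]{Jor}, of the arguments in \cite[sec.\ 2]{KrAR}, and of \cite[thm.\ 6.36]{MT}.

\begin{Proposition}\label{pro:AR}
Suppose that $\partial$ presents $F$, and set $\cK=\Ker\partial$. Then $\cC$ is projective if and only if $\cK$ is injective.

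Suppose that $\cC$ is not projective. Choose $c:\cC\to\cT_0$ whose image $\epsilon$ in $F(\cC)=\Hom_\Gamma(\Gamma,I)$ has kernel $J$, and let $\cB$ be the pullback of $\partial$ and $c$.
\begin{enumerate}
\item[(i)] The sequence $0\to\cK\to\cB\stackrel{b}{\to}\cC\to0$ is exact, $b$ is right almost split, and $\Img\partial$ is essential in $\cT_0$.
\item[(ii)] If $\cK$ has no non-zero injective subobject, then this is an Auslander-Reiten sequence.
\item[(iii)] If there is an Auslander-Reiten sequence ending in $\cC$, then $\cK$ is the direct sum of its first term $\tau\cC$ and an injective object.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $0\neq\varphi\in F(\cM)$. The image of $\varphi$ contains the simple essential socle of $I$, so $\varphi(h)=\epsilon(1)$ for some $h:\cC\to\cM$. Then $F(h)(\varphi)=\epsilon$. Thus
\begin{equation}\label{equ:socle}
\text{each non-zero subfunctor of $F$ contains $\epsilon$.}
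\end{equation}
Since $\cT_1$ is injective,
\[
\Ext^1(-,\cK)=\Hom(-,\Img\partial)/\partial_*\Hom(-,\cT_1)
\]
is a subfunctor of $F$. If $\cK$ is not injective, then \eqref{equ:socle} gives $\Ext^1(\cC,\cK)\neq0$, so $\cC$ is not projective. The converse follows from (i).

(i) A morphism $m:\cM\to\cC$ factors through $b$ if and only if $cm$ factors through $\partial$, that is, $F(m)(\epsilon)=0$. This says that $mh\in J$ for all $h:\cC\to\cM$, or equivalently that $m$ is not a split epimorphism. So $b$ is right almost split. Some epimorphism onto $\cC$ does not split. It factors through $b$, so $b$ is an epimorphism. The class of the sequence is $\epsilon\in\Ext^1(\cC,\cK)$.

If $\cN\subseteq\cT_0$ meets $\Img\partial$ in zero, then $\Hom(-,\cN)$ is a subfunctor of $F$ which meets $\Ext^1(-,\cK)$ in zero. Hence $\cN=0$ by \eqref{equ:socle}.

(ii) Let $\iota:\cK\to\cI$ be an injective envelope, and let $u:\cK\to\cM$ satisfy $u_*\epsilon\neq0$. By \eqref{equ:socle}, $\Ext^1(-,u)$ is a monomorphism. The class of the extension defined by $(u,\iota):\cK\to\cM\oplus\cI$ is killed by $u_*$, so it is zero. Hence
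\begin{equation}\label{equ:split}
1_\cK=vu+w\iota
\end{equation}
for some $v$ and $w$. So far the hypothesis of (ii) has not been used.

Under that hypothesis $\Ker w$ is essential in $\cI$, since the injective envelope of a subobject meeting $\Ker w$ in zero embeds in $\cK$. So $1-\iota w$ is a monomorphism with essential injective image, hence invertible. Then $vu=1-w\iota$ is invertible too. Consequently any $u$ which is not a split monomorphism has $u_*\epsilon=0$ and extends to $\cB$. That is, $\cK\to\cB$ is left almost split.

(iii) Let $\epsilon_0$ be the class of the Auslander-Reiten sequence. The two right almost split morphisms factor through each other, which gives $s:\tau\cC\to\cK$ and $u:\cK\to\tau\cC$ with $s_*\epsilon_0=\epsilon$ and $u_*\epsilon=\epsilon_0$. Since $1-us$ kills $\epsilon_0$ and $\End(\tau\cC)$ is local, $us$ is invertible. So $\cK\cong\tau\cC\oplus\Ker u$. By \eqref{equ:split}, the identity of $\Ker u$ factors through $\cI$.
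\end{proof}

\section{A lemma on the dual of an endomorphism ring}

Consider the following condition on a scheme $X$.
\begin{enumerate}
\item[$(*)$] There is given a morphism of finite type $f:X\to\Spec R$ with $R$ noetherian, and either $f$ is proper or $R$ is a Jacobson ring.
\end{enumerate}
In both cases the residue field $k(x)$ of each closed point of $X$ has finite length over $R$.

\begin{Lemma}\label{lem:End}
Assume $(*)$, and let $\cC$ be a coherent sheaf with local endomorphism ring $(\Gamma,J)$. Then the inverse image $\fm$ of $J$ in $R$ is a maximal ideal. Let $E$ be the injective envelope of $R/\fm$ over $R$, and write $(-)'=\Hom_R(-,E)$. Then $\Gamma'\cong I$, and hence $F\simeq\Hom(\cC,-)'$.
\end{Lemma}

\begin{proof}
For a closed point $x\in\Supp\cC$, the non-zero $\Gamma$-module $\cC\otimes k(x)$ has finite length over $R$. So does its composition factor $\Gamma/J$. Thus $R/\fm$ is an artinian domain, hence a field.

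The right $\Gamma$-module $\Gamma'$ is injective, because $\Hom_\Gamma(-,\Gamma')\simeq(-)'$. Its socle $(\Gamma/J)'$ has the same dimension over $R/\fm$ as $\Gamma/J$, so is simple. It remains to show that each $\varphi\in\Gamma'$ vanishes on a power of $J$, for then the socle is essential.

If $f$ is proper, then $\Gamma$ is a finite $R$-module. So $\varphi$ factors through one of the artinian rings $\Gamma/\fm^n\Gamma$, and the claim follows.

If $R$ is Jacobson, then $J$ is even nilpotent. Otherwise the coherent subsheaves $J^i\cC$ are all non-zero. Their supports stabilize at a closed set $Z$, and their lengths at a generic point $\eta$ of $Z$ stabilize as well. So $J^i\cC=J^{i+1}\cC$ on a neighbourhood of $\eta$ for some $i$. Since $X$ is Jacobson, this neighbourhood contains a closed point $x$ of $Z$. Now $V=J^i\cC\otimes k(x)$ is a non-zero finitely generated $\Gamma$-module with $JV=V$, contrary to Nakayama's lemma.
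\end{proof}

\section{A lemma on traces}

Let $X$ be a noetherian scheme. For $p\in X$, let $E_p$ be the injective envelope of $k(p)$ over $\cO_p$, let $i_p:\Spec\cO_p\to X$ be the canonical morphism, and set $\cE(p)=i_{p*}E_p$. For a quasi-coherent sheaf $\cM$, let $L_p\cM\subseteq\cM_p$ consist of the elements killed by a power of the maximal ideal. Write $p\leadsto q$ if $q$ lies in the closure of $p$.

By \cite[sec.\ II.7]{RD}, each injective quasi-coherent sheaf has a decomposition $\cI=\bigoplus_p i_{p*}L_p\cI$, where $L_p\cI$ is a direct sum of copies of $E_p$. I fix such a decomposition for each $\cI$. The stalk $\cI_q$ is $\bigoplus_{p\leadsto q}L_p\cI$. A morphism $g:\cM\to\cI$ is a family of $\cO_p$-linear maps $g^p:\cM_p\to L_p\cI$ such that each section of $\cM$ over an affine open set is killed by almost all $g^p$. A morphism $g$ of injective sheaves has essential kernel if and only if each $L_pg$ kills the socle.

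Let $\cC$ be coherent, and choose minimal free presentations
\[
P_{1,p}\stackrel{\rho_p}{\lto}P_{0,p}\stackrel{\pi_p}{\lto}\cC_p\to0.
\]
The rank of $P_{j,p}$ is $\beta_j(p)$. For $j=0,1$, define the injective sheaf
\[
P_j\otimes\cI=\bigoplus_p i_{p*}(P_{j,p}\otimes_{\cO_p}L_p\cI).
\]
The maps $\rho_p$ give a morphism $\rho:P_1\otimes\cI\to P_0\otimes\cI$.

A morphism $\delta:\cI_1\to\cI_0$ of injective sheaves has $\cO_q$-linear components $\delta_{qp}:L_p\cI_1\to L_q\cI_0$ for $p\leadsto q$. It can be lifted to $P_0$ as follows. Take a finite affine open cover $U_1,\ldots,U_l$ and surjections $Q^a\to\cC(U_a)$ from finite free modules. For $p\in U_a$, choose
\[
P_{0,p}\stackrel{s^a_p}{\lto}Q^a_p\stackrel{r^a_p}{\lto}P_{0,p}
\]
commuting with the maps to $\cC_p$ and with composite $1$. For each $q$ fix an index $a=a(q)$ with $q\in U_a$, and for $p\leadsto q$ set
\[
\sigma_{qp}=(r^a_q)_p\,s^a_p:P_{0,p}\lto(P_{0,q})_p.
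\]
Then $\pi_q\sigma_{qp}=\pi_p$ and $\sigma_{pp}=1$. Define
\[
\widetilde\delta:P_0\otimes\cI_1\lto P_0\otimes\cI_0,
\qquad
\widetilde\delta_{qp}=(1\otimes\delta_{qp})(\sigma_{qp}\otimes1).
\]
This is a morphism into the direct sum. Indeed, the images of an element of $P_{0,p}\otimes L_p\cI_1$ under the maps $s^a_p\otimes1$ have finitely many coordinates in all, with respect to bases of the $Q^a$, and almost all $\delta_{qp}$ kill these coordinates.

\begin{Lemma}\label{lem:trace}
For $\cI$ injective there is an exact sequence, natural in the quasi-coherent sheaf $\cM$,
\[
\Hom(\cM,P_1\otimes\cI)\stackrel{\rho_*}{\to}\Hom(\cM,P_0\otimes\cI)
\stackrel{\theta}{\to}\Hom(\SHom(\cC,\cM),\cI)\to0.
\]
For $\delta$ as above, $\theta(\widetilde\delta g)=\delta\,\theta(g)$.
\end{Lemma}

\begin{proof}
Let $Q_1\to Q_0\stackrel{\pi}{\to}C\to0$ be a finite free presentation over a commutative ring, $M$ a module, and $N$ an injective module. Applying $\Hom(\Hom(-,M),N)$ gives an exact sequence
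\begin{equation}\label{equ:affine}
\Hom(M,Q_1\otimes N)\to\Hom(M,Q_0\otimes N)
\stackrel{\theta}{\to}\Hom(\Hom(C,M),N)\to0.
\end{equation}
Here $\theta(g)(h)=\tr(gh\pi)$, where $\tr:\Hom(Q_0,Q_0\otimes N)\to N$ is the trace.

For sheaves, define $\theta(g)^p(h)=\tr(g^ph\pi_p)$. If $h$ is a section of $\SHom(\cC,\cM)$ over an affine open set, then its image is finitely generated, so $g^ph=0$ for almost all $p$. Thus $\theta(g)$ is a morphism to $\cI$.

To check exactness, split $\cI$ into finitely many summands so that all $p$ with $L_p\cI\neq0$ lie in one affine open set $U$. Take \eqref{equ:affine} for $C=\cC(U)$, $M=\cM(U)$ and $N=\bigoplus_pL_p\cI$. At each $p\in U$, the map $Q_1\to Q_0$ localizes to the direct sum of $\rho_p$ and a split epimorphism whose target is killed by $\pi$. So \eqref{equ:affine} is the direct sum of the sequence in the lemma and a sequence consisting of a split epimorphism followed by zero. Exactness follows.

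Finally, the value of $\theta(\widetilde\delta g)^q$ on $h:\cC_q\to\cM_q$ is
\[
\sum_{p\leadsto q}\delta_{qp}\tr\big((\sigma_{qp}\otimes1)g^ph_p\pi_q\big)
=\sum_{p\leadsto q}\delta_{qp}\tr(g^ph_p\pi_q\sigma_{qp}).
\]
Since $\pi_q\sigma_{qp}=\pi_p$, this is the value of $(\delta\,\theta(g))^q$.
\end{proof}

\section{Schemes}

Assume $(*)$, and let $\cC$, $\fm$ and $E$ be as in lemma \ref{lem:End}. The derived global section functor has a right-adjoint $f^\times$ which preserves bounded below complexes \cite[thm.\ 4.1.1]{Lip}. Let $(\cD,\delta)$ be the minimal injective resolution of $f^\times E$. Thus for $\cM$ quasi-coherent,
\begin{equation}\label{equ:duality}
H^{-i}\Hom(\cM,\cD)\cong H^i(X,\cM)'.
\end{equation}
If $X$ is proper over a field, then $\cD$ is the residue complex. The following facts are standard.

\begin{Lemma}\label{lem:D}
One has $\cD^n=0$ for $n>0$. If $f$ is proper, then $\cD^{-n}\cong\bigoplus_p\cE(p)$, where $p$ runs through the points over $\fm$ whose closure has dimension $n$.
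\end{Lemma}

\begin{proof}
For $n>0$, the inclusion of the cycles $Z^n\cD$ factors through $\cD^{n-1}$ by \eqref{equ:duality}. Minimality forces $Z^n\cD=0$ and then $\cD^n=0$.

Let $f$ be proper. On bounded below complexes, $f^\times$ commutes with restriction to open subsets of the base \cite[cor.\ 4.4.3]{Lip}. So $\cD$ is exact, hence zero, outside the fibre over $\fm$. Let $p$ be in this fibre, with reduced closure $Y$. By adjointness, $\SHom(\cO_Y,\cD)$ is the dualizing complex of the proper variety $Y$ over $R/\fm$, so its stalk at $p$ is quasi-isomorphic to $k(p)[\dim Y]$. This stalk is the socle of $L_p\cD$, which has zero differential.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $X$ satisfy $(*)$, and let $\cC$ be a coherent sheaf with local endomorphism ring. Consider
\[
\partial=(\rho,\widetilde\delta):\;
\cT_1=(P_1\otimes\cD^0)\oplus(P_0\otimes\cD^{-1})
\lto P_0\otimes\cD^0=\cT_0.
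\]
Then $\cC$ is projective in $\QCoh(X)$ if and only if $\cT_1=0$. Otherwise there is an Auslander-Reiten sequence
\[
0\to\Ker\partial\lto\cB\lto\cC\to0,
\]
and $\partial$ is the beginning of the minimal injective resolution of $\tau\cC=\Ker\partial$.

If $f$ is proper, then this resolution has the form \eqref{equ:main}, with $x$ and $y$ in the fibre over $\fm$.
\end{Theorem}

\begin{proof}
Let $\cM$ be quasi-coherent and set $\cH=\SHom(\cC,\cM)$. By lemma \ref{lem:trace}, the cokernel of $\Hom(\cM,\partial)$ is the cokernel of
\[
\Hom(\cH,\cD^{-1})\lto\Hom(\cH,\cD^0).
\]
As $\cD^1=0$, this is $H^0(X,\cH)'=\Hom(\cC,\cM)'$ by \eqref{equ:duality}. So $\partial$ presents $F$ by lemma \ref{lem:End}.

For each $p$,
\[
L_p\partial=(\rho_p\otimes1,\;1\otimes L_p\delta).
\]
Both entries kill socles, by minimality of the presentation and of $\cD$. Hence $\Ker\partial$ is essential in $\cT_1$.

By proposition \ref{pro:AR} and lemma \ref{lem:D}, it remains to show that $\Ker\partial$ contains no copy of any $\cE(p)$. Let $(u,v):\cE(p)\to\cT_1$ satisfy $\rho u+\widetilde\delta v=0$. Then
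\[
\delta\,\theta(v)=\theta(\widetilde\delta v)=-\theta(\rho u)=0.
\]
The source of $\theta(v)$ is $\cH=i_{p*}\Hom(\cC_p,E_p)$. This sheaf is constant on the closure of $p$ and zero elsewhere, so it is flasque and $H^1(X,\cH)=0$. By \eqref{equ:duality}, $\theta(v)=\delta\varphi$ for some $\varphi:\cH\to\cD^{-2}$.

Apply $L_p$, keeping the names of the morphisms, and set $N=L_p\cD$. Extend $\rho_p$ to a minimal free resolution $(P_\bullet,\rho)$ of $\cC_p$. On the modules $P_j\otimes N^i$, the maps $\rho$ and $\delta$ commute and kill socles. Using \eqref{equ:affine} over $\cO_p$, write $\varphi=\theta(w_0)$ with $w_0:E_p\to P_0\otimes N^{-2}$. Then $\theta(v-\delta w_0)=0$, so
\[
v=\delta w_0+\rho w_1
\]
for some $w_1:E_p\to P_1\otimes N^{-1}$. It follows that $\rho(u+\delta w_1)=\rho u+\delta v=0$. The complex
\[
\Hom(E_p,P_\bullet\otimes N^0)\cong\Hom(\Hom(P_\bullet,E_p),N^0)
\]
is exact at $P_1$, since $E_p$ and $N^0$ are injective. Therefore
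\[
u=-\delta w_1+\rho w_2
\]
for some $w_2:E_p\to P_2\otimes N^0$. These expressions show that $u$ and $v$ both kill the socle of $E_p$. So $(u,v)$ is not a monomorphism.
\end{proof}

The morphism $c$ which defines $\cB$ in proposition \ref{pro:AR} can also be written down. For $i=0$, the isomorphism \eqref{equ:duality} is given by composition with a map $t:H^0(X,\cD^0)\to E$. Pick a closed point $x\in\Supp\cC$. It lies over $\fm$, by the proof of lemma \ref{lem:End}. Taking $\cM=k(x)$ shows that $t$ is non-zero on the socle $S$ of $L_x\cD^0$. Choose $0\neq z\in\cC\otimes k(x)$ with $Jz=0$, and a $k(x)$-linear map $\lambda:\cC\otimes k(x)\to S$ with $t\lambda(z)\neq0$. Let $c$ send a section $s$ to $z\otimes\lambda(s(x))\in P_{0,x}\otimes S$. Its image in $\Gamma'$ is $\gamma\mapsto t\lambda(\gamma z)$, which is non-zero and kills $J$, as required.

\medskip

Now drop $(*)$, and let $X$ be any quasi-compact quasi-separated scheme. Then $\QCoh(X)$ is a locally finitely presented Grothendieck category \cite[6.9.12]{EGA}. By \cite[thm.\ 1.1 and sec.\ 3]{KrFlat} and \cite[thm.\ 4.4 and the remark after it]{Sar}, the last terms of its Auslander-Reiten sequences are exactly the non-projective finitely presented sheaves with local endomorphism ring. Let $\cC$ be such a sheaf.

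Choose a finite affine open cover $(U_i)$ and surjections $G_i\to\cC(U_i)$ from finite free modules. Cover each $U_i\cap U_j$ with $i\leq j$ by finitely many affine open sets $V_a$, using $U_i$ itself when $i=j$. The index $a$ is understood to determine $(i,j)$. Choose exact sequences
\[
H_a\stackrel{\kappa_a}{\lto}G_i|_{V_a}\oplus G_j|_{V_a}\lto\cC(V_a)\to0
\]
with $H_a$ finite free, where the second map is the sum of the given surjections. Let $\Lambda$ be the ring of tuples
\[
(\lambda_i,\mu_a)\in\prod_i\End(G_i)\times\prod_a\End(H_a)
\quad\text{with}\quad(\lambda_i\oplus\lambda_j)\kappa_a=\kappa_a\mu_a.
\]
Such a tuple induces compatible endomorphisms of the modules $\cC(U_i)$, hence an element of $\Gamma$. The ring homomorphism $\Lambda\to\Gamma$ is surjective, since endomorphisms of $\cC$ lift first to the $G_i$ and then to the $H_a$. Let $\widehat I$ be the injective envelope of $I$ over $\Lambda$. Write $(-)^*$ for the dual of a free module. For a module $N$ over an affine open set $U$, write $U_*N$ for the direct image on $X$ of the associated sheaf.

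\begin{Theorem}\label{thm:qcqs}
The maps $\kappa_a$ induce a morphism
\[
\bigoplus_a V_{a*}\Hom_\Lambda(H_a^*,\widehat I)
\lto\bigoplus_i U_{i*}\Hom_\Lambda(G_i^*,\widehat I)
\]
whose kernel is the direct sum of $\tau\cC$ and an injective object of $\QCoh(X)$.
\end{Theorem}

\begin{proof}
For $\cM$ quasi-coherent, the $\kappa_a$ give a sequence of right $\Lambda$-modules
\[
0\to\Hom(\cC,\cM)\to\bigoplus_i\Hom(G_i,\cM(U_i))\to\bigoplus_a\Hom(H_a,\cM(V_a)).
\]
It is exact: the conditions with $i=j$ say that the maps descend to $\cC(U_i)$, and the others say that they glue. Apply the exact functor $\Hom_\Lambda(-,\widehat I)$. The largest $\Gamma$-submodule of $\widehat I$ is $I$, so the first term becomes $F(\cM)$. For $G=G_i$ or $H_a$, and $U$ the corresponding open set, adjointness gives
\[
\Hom_\Lambda(\cM(U)\otimes G^*,\widehat I)\cong\Hom(\cM,U_*\Hom_\Lambda(G^*,\widehat I)).
\]
This is exact in $\cM$, so the sheaves in the theorem are injective. Yoneda's lemma gives the morphism between them, and it presents $F$. Now use proposition \ref{pro:AR}(iii).
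\end{proof}

\section{Proper schemes over a field}

In this section $X$ is proper over a field $k$, and $\cC$ is an indecomposable coherent sheaf. Its endomorphism ring is finite dimensional, hence local. By theorem \ref{thm:main}, $\cC$ is projective only when it is the structure sheaf of a connected component consisting of one point. This case is excluded throughout.

The complex $\cD$ has coherent cohomology. At a closed point $x$, local duality gives $H^{-i}(\cD_x)=0$ unless $\depth\cO_x\leq i\leq\dim\cO_x$; see \cite[sec.\ V.6]{RD}.

\begin{Lemma}\label{lem:stalk}
Let $x$ be a closed point. Let $N$ be the tensor product of $\cD_x$ with the complex $P_{1,x}\to P_{0,x}$ in degrees $-1,0$.
\begin{enumerate}
\item[(i)] $(\Coker\partial)_x\cong H^0N$, and $(\tau\cC)_x$ is a direct summand of the module of cycles $Z^{-1}N$.
\item[(ii)] $H^{-i}N=0$ for $i<\depth\cO_x$.
\item[(iii)] If $\dim\cO_x\leq1$ and $\Ker\rho_x$ has finite length, then $\cC_y$ is free for all $y\leadsto x$ with $y\neq x$, and $(\tau\cC)_x\cong H^{-1}N$.
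\end{enumerate}
\end{Lemma}

\begin{proof}
(i) With $y$ running through the generic points of the curves through $x$,
\[
N^{-1}=(P_{1,x}\otimes E_x)\oplus\bigoplus_y(P_{0,x}\otimes E_y),
\qquad N^0=(\cT_0)_x.
\]
Since $\pi_y$ is a projective cover, $\sigma_{xy}$ is a split monomorphism with a complement inside $\Img(\rho_x)_y$. Lift this free complement isomorphically to a submodule $G_y\subseteq(P_{1,x})_y$. Let $W$ be the image of $\bigoplus_yG_y\otimes E_y$ under the differential $N^{-2}\to N^{-1}$. Embedding $(\cT_1)_x$ by means of the $\sigma_{xy}$ gives $N^{-1}=(\cT_1)_x\oplus W$, and the differential to $N^0$ is $(\partial_x,0)$. This proves (i), with $Z^{-1}N=(\tau\cC)_x\oplus W$.

(ii) The complex $N$ is the cone of a map between finite sums of copies of $\cD_x$.

(iii) Each $\cO_y$ is artinian and $(\rho_x)_y$ is an injective map of finite free modules, so it splits. Hence $\cC_y$ is free, $\pi_y$ is an isomorphism, and $G_y=(P_{1,x})_y$. As $\cD_x^{-2}=0$, the module $W$ consists of all the boundaries in $N^{-1}$.
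\end{proof}

The next proof uses two results on a noetherian local ring. First, if there is a non-zero finitely generated module of finite injective dimension $n$, then the ring is Cohen-Macaulay of dimension $n$. This is the Bass conjecture, a theorem of Peskine-Szpiro, Hochster and Roberts; see \cite[thm.\ 3.1.17 and sec.\ 9.6]{BH}. Second, over a Cohen-Macaulay ring with canonical module $\omega$, the finitely generated modules of finite injective dimension are the modules $M\otimes\omega$ with $M$ finitely generated of finite projective dimension, and such $M$ satisfy $\Tor_{>0}(M,\omega)=0$. This is due to Sharp \cite{Sharp}.

\begin{Theorem}\label{thm:range}
Suppose that $\depth\cO_x\geq1$ for all closed points $x\in\Supp\cC$. Then $\partial$ is an epimorphism, so $\tau\cC$ has injective dimension one. For $n\geq1$ and $\omega=H^{-n}(\cD)$, the following are equivalent.
\begin{enumerate}
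\item[(i)] $\tau\cC\cong\Sigma^{n-1}(\cC\otimes\omega)$.
\item[(ii)] $\tau\cC\cong\Sigma^{n-1}\cN$ for some coherent sheaf $\cN$.
\item[(iii)] For all closed points $x\in\Supp\cC$, the ring $\cO_x$ is Cohen-Macaulay of dimension $n$ and $\cC_x$ has finite projective dimension.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first claim follows from lemma \ref{lem:stalk}(i) and (ii). Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). The minimal injective resolution $\cI$ of $\cN$ ends with $\cT_1\to\cT_0$ in degrees $n-1,n$. For a closed point $x\in\Supp\cC$, the stalk $(\cT_0)_x$ is non-zero, so $\cN_x$ has injective dimension $n$. Therefore $\cO_x$ is Cohen-Macaulay of dimension $n$, with canonical module $\omega_x$. Moreover, $\cN_x$ is quasi-isomorphic to $Q\otimes\omega_x$, where $Q$ is the minimal free resolution of a finitely generated module $M$ of finite projective dimension.

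The local cohomology complex of $\omega_x$ is $E_x[-n]$. So that of $\cN_x$ is represented both by $L_x\cI$ and by $Q\otimes E_x[-n]$. These are bounded minimal complexes of injectives, hence isomorphic. In particular, $\rho_x\otimes E_x$ is isomorphic to $Q_1\otimes E_x\to Q_0\otimes E_x$. Applying $\Hom(E_x,-)$ and taking cokernels shows that $\cC_x$ and $M$ have isomorphic completions. So $\cC_x$ has finite projective dimension.

(iii)$\Rightarrow$(i). Near $\Supp\cC$, the complex $\cD$ is quasi-isomorphic to $\omega[n]$. By the vanishing of $\Tor$, $\cC\otimes^{\mathrm L}\cD\cong(\cC\otimes\omega)[n]$. Since $\cC$ is perfect, the computation in \cite[lem.\ 3.1]{Jor} applies, and gives
\begin{align*}
\Ext^{n-i}(\cM,\cC\otimes\omega)
&\cong\Hom_{\mathsf D(X)}(\mathrm R\SHom(\cC,\cM),\cD[-i])\\
&\cong\Ext^i(\cC,\cM)'
\end{align*}
for all $i\in\mathbb Z$ and all quasi-coherent $\cM$. Let $\cI$ be the minimal injective resolution of $\cC\otimes\omega$. The cases $i=-1$ and $i=0$ show that $\cI^{n+1}=0$ and that $\cI^{n-1}\to\cI^n$ presents $F$. By the case $i=1$, the inclusion of an injective subsheaf of $\Sigma^{n-1}(\cC\otimes\omega)$ lifts to $\cI^{n-2}$, where $\cI^{-1}=0$. By minimality, this subsheaf is zero. Proposition \ref{pro:AR}(ii) now gives (i).
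\end{proof}

The depth hypothesis cannot be omitted. On a connected curve with an embedded point, theorem \ref{thm:main} gives $\tau\cO_X=H^{-1}(\cD)$, so (i) holds with $n=1$ while (iii) fails.

\begin{Theorem}\label{thm:middle}
If $\depth\cO_x\geq2$ for all closed points $x\in\Supp\cC$, then the middle term $\cB$ of \eqref{equ:AR} has local endomorphism ring.
\end{Theorem}

\begin{proof}
By lemma \ref{lem:stalk}(i) and (ii), $(\tau\cC)_x$ is a quotient of the injective module $N^{-2}$. So it is divisible by a non-zero-divisor in the maximal ideal of $\cO_x$. By Nakayama's lemma it has no non-zero map to $\cC_x$. Hence $\Hom(\tau\cC,\cC)=0$.

Each endomorphism $\beta$ of $\cB$ therefore induces endomorphisms $\alpha$ of $\tau\cC$ and $\gamma$ of $\cC$, with $\alpha_*\epsilon=\gamma^*\epsilon$. If $\gamma$ is invertible, then $\alpha_*\epsilon\neq0$. So $\alpha$ is a split monomorphism, hence invertible, and then $\beta$ is invertible. As one of $\gamma$ and $1-\gamma$ is always invertible, so is one of $\beta$ and $1-\beta$.
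\end{proof}

Depth cannot be replaced by dimension here. Let $r\geq2$, and let $X\subseteq\mathbb P^{rn}$ be the union of $r$ linear spaces of dimension $n\geq1$ which pass through a point $x$ and have independent tangent spaces there. The ring $\cO_x$ has depth one. Its maximal ideal is $\fm_1\oplus\cdots\oplus\fm_r$, where $\fm_j$ is generated by coordinates $t_{j1},\ldots,t_{jn}$. Take $\cC=k(x)$. For $v\in E_x^{rn}$, set $w_j=\sum_it_{ji}v_{ji}$. By theorem \ref{thm:main}, $\cB$ consists of those $v$ for which $\sum_jw_j$ lies in the socle of $E_x$. Since $\fm_lw_j=0$ for $l\neq j$, this amounts to the $r$ separate conditions $\fm_jw_j=0$. So $\cB$ is a direct sum of $r$ non-zero sheaves.

\begin{Theorem}\label{thm:coherent}
The following are equivalent.
\begin{enumerate}
\item[(i)] The category $\coh(X)$ of coherent sheaves has an Auslander-Reiten sequence ending in $\cC$.
\item[(ii)] $\tau\cC$ is coherent.
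\item[(iii)] For all closed points $x\in\Supp\cC$, one has $\dim\cO_x\leq1$ and the second syzygy $\Ker\rho_x$ of $\cC_x$ has finite length.
\end{enumerate}
The sequence in {\rm(i)} is then \eqref{equ:AR}.
\end{Theorem}

\begin{proof}
If (ii) holds, then \eqref{equ:AR} lies in $\coh(X)$. This gives (i) and the last statement.

(i)$\Rightarrow$(ii). Let $\epsilon_0\in\Ext^1(\cC,\cA)$ be the class of the sequence in (i). Its epimorphism factors through $\cB\to\cC$, so there is $s:\cA\to\tau\cC$ with $s_*\epsilon_0=\epsilon$. For each coherent subsheaf $\cA_1\subseteq\tau\cC$ containing $\Img s$, the morphism $\cA\to\cA_1$ does not kill $\epsilon_0$, so it is a split monomorphism. Its retractions form a non-empty finite dimensional affine space over $k$. A directed inverse limit of such spaces is non-empty \cite[sec.\ III.7.4]{Bou}, so $s$ has a retraction. Since $\tau\cC$ is indecomposable, $\tau\cC\cong\cA$.

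(ii)$\Rightarrow$(iii). The module $L_x\tau\cC=\Ker(\rho_x\otimes E_x)$ has finite length, and is the Matlis dual of $\Coker\rho_x^*$. So $\rho_x^*$ is surjective on the punctured spectrum of $\cO_x$. Thus $\Ker\rho_x$ has finite length, and on the punctured spectrum $\cC$ is locally free of rank $r=\beta_0(x)-\beta_1(x)$.

Suppose that $\dim\cO_x\geq2$. If $r=0$, then $\det\rho_x$ vanishes exactly at the closed point, contrary to the principal ideal theorem. If $r>0$, choose a curve through $x$ whose generic point $y$ has $\dim\cO_y\geq1$. Then $(\tau\cC)_y=E_y^r$ by \eqref{equ:main}, and this is not finitely generated. Hence $\dim\cO_x\leq1$.

(iii)$\Rightarrow$(ii). By lemma \ref{lem:stalk}(iii), $\cC$ is locally free outside a finite set $S$ of closed points. Outside $S$, the morphism $\partial$ is $\cC\otimes\cD^{-1}\to\cC\otimes\cD^0$. The stalks of $\cD^{-2}$ vanish on $\Supp\cC$, so outside $S$ the sheaf $\tau\cC$ is the coherent sheaf $\cC\otimes H^{-1}(\cD)$. For $x\in S$, the stalk $(\tau\cC)_x\cong H^{-1}N$ is finitely generated. Hence $\tau\cC$ is coherent.
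\end{proof}

On a Cohen-Macaulay curve, a submodule of finite length in $P_{1,x}$ is zero, so condition (iii) says that $\cC$ is perfect. Theorem \ref{thm:coherent} also supplies the converse of \cite[cor.\ 3.3]{Jor}.

\begin{Corollary}
Let $X$ be proper over a field. Each indecomposable non-projective object of $\coh(X)$ is the last term of an Auslander-Reiten sequence in $\coh(X)$ if and only if each connected component of $X$ is zero-dimensional or a regular curve.
\end{Corollary}

\begin{proof}
On such components, condition (iii) of theorem \ref{thm:coherent} always holds. Conversely, apply the condition to $k(x)$ for a non-isolated closed point $x$. It gives $\dim\cO_x=1$, and says that $\rho_x:\cO_x^e\to\cO_x$ is injective at the minimal primes, where $e$ is the embedding dimension. So $e=1$.
\end{proof}

\end{document}
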